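# MV polytopes for all symmetrizable Kac–Moody algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tingley and Webster attached a decorated polytope to every simple module over a Khovanov–Lauda–Rouquier (KLR) algebra, and described these polytopes combinatorially in finite and affine type. We describe them in every symmetrizable type, both by axioms and by an explicit recursion on the crystal $B(\infty)$. In every symmetric type they equal the Harder–Narasimhan polytopes of preprojective algebras. In hyperbolic rank two we obtain a closed formula, which turns Tingley's upper bounds for root multiplicities into an exact count.

## 1. Introduction

### Previous results

Tingley and Webster [TW] proved that in finite type the character polytope of a simple KLR module is its Mirković–Vilonen (MV) polytope, whose combinatorics is due to Kamnitzer [K1, K2]. In affine type they characterized the decorated polytopes using the rank two results of [BDKT, MT]. In symmetric affine type they identified them with the Harder–Narasimhan polytopes of [BKT].

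In general type they proved that the decorated polytope determines the module, but wrote: "We do not even have a conjecture for a true combinatorial characterization." Kamnitzer asks for a combinatorial description of the decorations beyond affine type in [K3, §4.3].

The best results I know beyond affine type are necessary conditions for semistability, due to Tingley [T] in symmetric rank two and Chan–Tingley [CT] in rank three. They give upper bounds for root multiplicities. An exact characterization of the string data of cuspidal modules is left open in [T, §5], even in rank two. Kang–Lee–Lee [KLL] express rank two multiplicities as signed counts of Dyck paths.

### Notation

Let $\mathfrak g$ be a symmetrizable Kac–Moody algebra with Cartan matrix $(a_{ij})_{i,j\in I}$. Let $V=\bigoplus_i\mathbb R\alpha_i$, with positive cone $V_+$. Write $\langle i,\mu\rangle=\langle\alpha_i^\vee,\mu\rangle$, so that $\langle i,\alpha_j\rangle=a_{ij}$.

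Let $B=B(\infty)$, with highest element $1$, operators $e_i,f_i,e_i^*,f_i^*$, and functions $\varepsilon_i,\varepsilon_i^*$. Put $|b|=-\mathrm{wt}(b)\in V_+$ and $\varphi_i(b)=\varepsilon_i(b)-\langle i,|b|\rangle$. The *height* of $b$ is the height of $|b|$. Saito's reflection is the bijection
$$\sigma_i:\{\varepsilon_i^*=0\}\to\{\varepsilon_i=0\},\qquad \sigma_ib=(f_i^*)^{\varphi_i(b)}e_i^{\max}b .$$
It satisfies $|\sigma_ib|=s_i|b|$.

For $\theta\in V^*$ write $\theta_i=\theta(\alpha_i)$ and $\theta(b)=\theta(|b|)$. Call $\theta$ *generic* if it is injective on the root lattice.

### Results

Suppose that each $b\in B$ is given a polytope $P(b)\subset V$, and that each vertex $\mu$ of $P(b)$ is given a *label* $(x,y)\in B\times B$ with $|x|=\mu$ and $|x|+|y|=|b|$. We write $b=x\cdot y$ to mean that $(x,y)$ is a label of $P(b)$. We require $b=1\cdot b=b\cdot1$.

Put $h_b(\theta)=\max_{P(b)}\theta$. For generic $\theta$, let $\Delta_\theta(b)$ be the label of the vertex where $\theta$ is maximal, and set
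$$T_\theta=\{x:h_x(\theta)=\theta(x)\},\qquad F_\theta=\{y:h_y(\theta)=0\}.$$

**Definition.** These data form an *MV system* if the following hold for all $b$, all $i$ and all generic $\theta$.

- **(M1)** $\Delta_\theta$ is a bijection from $B$ onto $T_\theta\times F_\theta$.
- **(M2)** If $b=x\cdot y$, then $P(x)\cup(|x|+P(y))\subset P(b)\subset P(x)+P(y)$. If also $b=x'\cdot y'$, and either $|x'|\in|x|+P(y)$ or $|x|\in P(x')$, then $x'=x\cdot z$ and $y=z\cdot y'$ for some $z$.
- **(M3)** Let $\Delta_\theta(b)=(x,y)$. If $\theta_i>0$, then $\varepsilon_i(b)=\varepsilon_i(x)$ and $\Delta_\theta(f_ib)=(f_ix,y)$. If $\theta_i<0$, then $\varepsilon_i^*(b)=\varepsilon_i^*(y)$ and $\Delta_\theta(f_i^*b)=(x,f_i^*y)$.
- **(M4)** If $\theta_i<0$, $\varepsilon_i^*(b)=0$ and $\Delta_\theta(b)=(x,y)$, then $\Delta_{s_i\theta}(\sigma_ib)=(\sigma_ix,\sigma_iy)$.

In (M4) we have $\varepsilon_i^*(x)=\varepsilon_i^*(y)=0$, by (M3) applied to $x$ and to $b$. Axioms (M3) and (M4) are modelled on the finite and affine characterizations in [TW, MT].

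**Theorem 1.** *Let $\mathfrak g$ be any symmetrizable Kac–Moody algebra.*

*(a) There is exactly one MV system. It is computed from the crystal operators by the rules (R1), (R2), (R3) of §§5–6.*

*(b) For every ground field and every choice of KLR parameters $Q_{ij}$ as in [TW], the simple module $L(b)$ has character polytope $P(b)$. Its restriction at a vertex labelled $(x,y)$ is $L(x)\boxtimes L(y)$.*

*(c) If $\mathfrak g$ is symmetric, $P(b)$ is the Harder–Narasimhan polytope of a general module in the component $\Lambda_b$ of Lusztig's nilpotent variety. At a vertex labelled $(x,y)$, the submodule and quotient are general in $\Lambda_x$ and $\Lambda_y$.*

The decoration of an edge in [TW] is $L(z)$, where $z$ is given by (M2) for the two endpoints (see Lemma 7). So Theorem 1 also computes all decorations, and shows that as elements of $B$ they do not depend on the field or the parameters. It extends Theorem A of [TW] from finite type to all symmetrizable types, and the comparison in Theorem C of [TW] from symmetric affine type to all symmetric types.

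In rank at least three the description is a recursion on height, rather than a list of conditions on 2-faces. In rank two, the directions that Saito reflections cannot reach are given by a closed formula.

Let $I=\{1,2\}$ and $C=\{\beta\in V_+:(\beta,\beta)\le0\}$. Put $(i_1,i_2,\dots)=(1,2,1,2,\dots)$ and $w_k=s_{i_1}\cdots s_{i_k}$. For a finitely supported sequence $t=(t_1,t_2,\dots)$ of nonnegative integers, put
$$\tau_k=t_k\alpha_{i_k}+t_{k+1}\alpha_{i_{k+1}}.$$
Call a finite, possibly empty, set $K=\{k_1<\dots<k_d\}$ of positive integers *sparse* if it contains no two consecutive integers. Put
$$\mu_K(t)=\sum_{r=1}^d w_{k_r-2r+1}\,\tau_{k_r}.$$
The *string datum* of $b$ is given by $t_1=\varepsilon_1(b)$, $t_2=\varepsilon_2(e_1^{\max}b)$, and so on.

**Theorem 2.** *Let $a_{12}a_{21}>4$, and let $b$ have string datum $t$. If $\theta_1<0$ and $\ker\theta$ meets $C\setminus\{0\}$, then*
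$$h_b(\theta)=\max_{K\ \mathrm{sparse}}\theta(\mu_K(t)).$$

**Corollary 3.** *Let $a_{12}a_{21}>4$, and let $\nu=m\alpha_1+n\alpha_2$ with $m,n$ positive integers and $(\nu,\nu)<0$. Define $\theta$ by $(\theta_1,\theta_2)=(-n,m)$. Then the string data of the simple modules of weight $\nu$ that are semicuspidal for the order $\alpha_2\succ\alpha_1$ are exactly the sequences $t$ of nonnegative integers with*
$$\sum_kt_k\alpha_{i_k}=\nu,\qquad \theta(\mu_K(t))\le0\ \text{ for all sparse }K.$$
*If $\gcd(m,n)=1$, the number of these sequences is $\dim\mathfrak g_\nu$.*

Sections 3 and 4 verify the axioms in the two models, using known results. The main work is uniqueness, in §§5–6.

## 2. Preliminaries

We use two standard facts about $B$ ([KS, §3]; see [TW, Proposition 1.4 and Corollary 1.5]).

- **(C1)** For $i\ne j$ we have $\varepsilon_i(f_j^*b)=\varepsilon_i(b)$.
- **(C2)** Every $b$ is uniquely $f_i^a(f_i^*)^ku$, where $\varepsilon_i(u)=\varepsilon_i^*(u)=0$, $a\ge0$ and $0\le k\le\ell:=-\langle i,|u|\rangle$. For all such $u,a,k$ we have $\varepsilon_i(b)=a$ and $(e_i^*)^{\max}b=f_i^{\min(a,\ell-k)}u$.

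In particular, $\varepsilon_i^*(b)=0$ exactly when $k=0$ and $a\le\ell$. In that case $\varphi_i(b)=\ell-a\ge0$ and $\sigma_ib=(f_i^*)^{\ell-a}u$.

Every MV system has a *mirror*. Its polytope for $b^*$ is $|b|-P(b)$, with label $(y^*,x^*)$ whenever $b=x\cdot y$. Since $*\sigma_i*=\sigma_i^{-1}$, the mirror is again an MV system. An MV system also restricts to an MV system for each subdiagram $J\subset I$, on the elements whose weight is supported on $J$.

**Lemma 4.** *In any MV system, let $a=\varepsilon_i(b)$ and $b_0=e_i^ab$.*

*(a) We have $b=(f_i^a1)\cdot b_0$ and $P(b)\cap\mathbb R\alpha_i=[0,a\alpha_i]$. In particular $a\alpha_i+P(b_0)\subset P(b)$.*

*(b) If $\Delta_\theta(b_0)=(x,y)$ and $h_b(\theta)=h_{b_0}(\theta)+a\theta_i$, then $\Delta_\theta(b)=(f_i^ax,y)$.*

*(c) A pair $(x,y)$ is a label of at most one element of $B$.*

*Proof.* (a) Choose a generic $\xi$ with $\xi_i>0$ and $\xi_j\ll0$ for $j\ne i$. The first entry of $\Delta_\xi(b_0)$ has weight in $\mathbb N\alpha_i$. It has $\varepsilon_i=0$ by (M3), so it is $1$. Now (M3) gives $\Delta_\xi(b)=(f_i^a1,b_0)$. The remaining assertions follow from this and (M2).

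(b) Assume $a>0$ and write $\Delta_\theta(b)=(X,Y)$. By genericity, $|X|=a\alpha_i+|x|$. Then (a) and (M2) give $X=(f_i^a1)\cdot z$ and $b_0=z\cdot Y$. Since $|z|=|x|$, we have $(z,Y)=(x,y)$. As $a\alpha_i$ is a nonzero vertex of $P(X)$, part (a) gives $a=\varepsilon_i(X)$ and $x=e_i^aX$.

(c) Suppose $\Delta_\theta(c)=(x,y)$ and $c'=x\cdot y$. By (M1) and (M2), $h_{c'}(\theta)\le h_x(\theta)+h_y(\theta)=\theta(x)$. So $\Delta_\theta(c')=(x,y)$, and $c'=c$ by (M1). ∎

## 3. KLR modules form an MV system

By [LV], the simple gradable KLR modules can be indexed by $B$ so that $L(f_ib)$ is the head of $L(i)\circ L(b)$ and $L(f_i^*b)$ is the head of $L(b)\circ L(i)$. Then $\varepsilon_i(b)$ is the largest number of initial letters $i$ in a word of $L(b)$, and $\varepsilon_i^*(b)$ is the largest number of final letters $i$. Relative to [TW], the starred and unstarred structures are exchanged.

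For a module $M$ of weight $\nu$, write $\mathrm{Res}_\mu M=\mathrm{Res}_{\mu,\nu-\mu}M$ and $S(M)=\{\mu:\mathrm{Res}_\mu M\ne0\}$. The character polytope is $P(b)=\mathrm{conv}\,S(L(b))$. The shuffle formula gives $S(M\circ N)=S(M)+S(N)$.

**The labels and (M1).** This is the argument of [TW, §2.1]. Let $X,Y$ be modules such that the generic functional $\theta$ is maximal on $S(X)$ at $\mu=\mathrm{wt}\,X$, and on $S(Y)$ at $0$. Then $\theta$ is maximal on $S(X\circ Y)$ at $\mu$. Only the trivial shuffle contributes there, so $\mathrm{Res}_\mu(X\circ Y)=X\boxtimes Y$. A pair with this last property is called *unmixing*.

The subspace $X\boxtimes Y$ generates $X\circ Y$, so it survives in every nonzero quotient. If $X,Y$ are simple, every proper submodule is killed by $\mathrm{Res}_\mu$. Hence $X\circ Y$ has a simple head, whose restriction at $\mu$ is $X\boxtimes Y$.

Conversely, let $\theta$ be maximal on $P(b)$ at $\mu$, and choose a simple submodule $L(x)\boxtimes L(y)\subset\mathrm{Res}_\mu L(b)$. Then $P(x)$ and $\mu+P(y)$ lie in $P(b)$, so $x\in T_\theta$ and $y\in F_\theta$. By adjunction, $L(b)$ is a quotient of $L(x)\circ L(y)$. Therefore $\mathrm{Res}_\mu L(b)=L(x)\boxtimes L(y)$. This defines the labels and proves (M1), together with the inclusions in (M2).

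**(M2).** Suppose $|x'|\in|x|+P(y)$. Being a vertex of $P(b)$, the point $|x'|$ is a vertex of $|x|+P(y)$. So $y=z\cdot y''$ with $|x|+|z|=|x'|$. Computing the threefold restriction of $L(b)$ in two ways gives
$$L(x)\boxtimes L(z)\boxtimes L(y'')\cong\mathrm{Res}_{|x|}L(x')\boxtimes L(y').$$
Thus $y''=y'$ and $|x|\in P(x')$. The point $|x|$ is a vertex of $P(x')\subset P(b)$, so $x'=x\cdot z$. The other case is symmetric.

**(M3).** Let $\theta_i>0$. No word of $L(y)$ begins with $i$. Every word of $L(b)$ is a shuffle of a word of $L(x)$ with a word of $L(y)$, and every concatenation occurs. Hence $\varepsilon_i(b)=\varepsilon_i(x)$.

Apply the unmixing argument to $X=L(i)\circ L(x)$ and $Y=L(y)$. Since $L(f_ib)$ is a quotient of $X\circ Y$, its restriction at the $\theta$-maximal vertex is a simple quotient of $X\boxtimes Y$. It is therefore $L(f_ix)\boxtimes L(y)$. The case $\theta_i<0$ is symmetric.

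**(M4).** We use [TW, Lemma 2.24]. It says: if $\varepsilon_i^*(x)=\varepsilon_i^*(y)=0$ and both $(L(x),L(y))$ and $(L(\sigma_ix),L(\sigma_iy))$ are unmixing, then $\sigma_i$ takes the head of $L(x)\circ L(y)$ to the head of $L(\sigma_ix)\circ L(\sigma_iy)$.

Induct on the sum of the coefficients of the $\alpha_j$, $j\ne i$, in $|b|$. This number is preserved by $\sigma_i$, and it is positive on every element other than $1$ with $\varepsilon_i^*=0$. Put $\eta=s_i\theta$ and $\Delta_\eta(\sigma_ib)=(x',y')$.

If $x,y\ne1$, induction gives $\sigma_ix\in T_\eta$ and $\sigma_iy\in F_\eta$, and the quoted lemma proves (M4). If $x',y'\ne1$, induction gives $\sigma_i^{-1}x'\in T_\theta$ and $\sigma_i^{-1}y'\in F_\theta$, and the lemma applies again. Otherwise both labels have an entry equal to $1$. Which entry it is depends only on the sign of $\theta(b)=\eta(\sigma_ib)$, so (M4) holds.

Thus an MV system exists.

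## 4. Preprojective modules form an MV system

Let $\mathfrak g$ be symmetric. For a nilpotent module $X$ over the preprojective algebra, let $P(X)$ be the convex hull of the dimension vectors of its submodules. Let $P(b)$ be the general value of $P(X)$ on $\Lambda_b$. We use three known facts.

1. [KS] For general $X\in\Lambda_b$, we have $\varepsilon_i(b)=\dim\mathrm{soc}_iX$, and $X/\mathrm{soc}_iX$ is general in $\Lambda_{e_i^{\max}b}$. The dual statement holds for the head $\mathrm{hd}_iX$ and the starred operators.
2. [BKT, Theorem 4.4] Take a torsion pair whose two classes are open. The torsion submodule and torsion-free quotient of a general point of a component are general points of a pair of components. This gives a bijection from components to pairs consisting of a generically torsion and a generically torsion-free component.
3. [BK, §2.2] The reflection functor $\Sigma_i$, which replaces $X_i$ by the kernel of the total incoming map at $i$, is an equivalence $\{\mathrm{hd}_i=0\}\to\{\mathrm{soc}_i=0\}$. It acts by $s_i$ on dimension vectors. Its inverse replaces $X_i$ by the cokernel of the total outgoing map.

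For generic $\theta$, apply (2) to the torsion class of modules all of whose nonzero quotients have $\theta>0$. The torsion submodule of $X$ is the unique submodule $X_\mu$ whose dimension vector is the $\theta$-maximal vertex $\mu$ of $P(X)$. This defines the labels and proves (M1).

The first inclusion in (M2) is clear. The second follows by intersecting a submodule with $X_\mu$ and projecting it to $X/X_\mu$. Under either hypothesis in the rest of (M2), uniqueness of vertex submodules gives $X_{|x|}\subset X_{|x'|}$. Now apply (2) twice, in both orders, to the filtration $X_{|x|}\subset X_{|x'|}\subset X$. The middle quotient is general in one component $\Lambda_z$, and $x'=x\cdot z$, $y=z\cdot y'$.

If $\theta_i>0$, then $\mathrm{soc}_iX=\mathrm{soc}_iX_\mu$, and $X_\mu/\mathrm{soc}_iX$ is the torsion submodule of $X/\mathrm{soc}_iX$. By (1), $\varepsilon_i(b)=\varepsilon_i(x)$ and $\Delta_\theta(e_i^{\max}b)=(e_i^{\max}x,y)$ for every $b$. This and its dual imply (M3).

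For (M4), consider the variety of triples $(X,X',\Sigma_iX\cong X')$. It is a principal bundle with connected group over each of the open sets $\{\mathrm{hd}_i=0\}$ and $\{\mathrm{soc}_i=0\}$. So $\Sigma_i$ takes general points of $\Lambda_b$ to general points of some $\Lambda_c$. By construction, $X/\mathrm{soc}_iX\cong\ker(\Sigma_iX\to\mathrm{hd}_i\Sigma_iX)$. Hence $(e_i^*)^{\max}c=e_i^{\max}b$, and comparing weights gives $c=\sigma_ib$.

By the snake lemma, $\Sigma_i$ and its inverse preserve short exact sequences within the two categories in (3). Let $\theta_i<0$. The $\theta$-torsion sequence of $X$ lies in the first category, and the $s_i\theta$-torsion sequence of $\Sigma_iX$ lies in the second. Transporting each sequence to the other side gives $h_b(\theta)=h_{\sigma_ib}(s_i\theta)$. So the two sequences correspond, which proves (M4).

## 5. Uniqueness in rank two

Let $I=\{1,2\}$, and let $j$ always denote the index other than $i$. Call a generic $\theta$ *crossing* if its kernel meets $C\setminus\{0\}$. Such $\theta$ exist only when $a_{12}a_{21}>4$. The cone $C$ is stable under the Weyl group, and $C\setminus\{0\}$ lies in the interior of $V_+$. So the set of crossing functionals is stable under the Weyl group, and each of them satisfies $\theta_1\theta_2<0$.

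### 5.1. Functionals that are not crossing

Positive imaginary roots lie in $C$, and the directions of positive real roots accumulate only in $C$. So if a generic $\theta$ is not crossing, one of $\pm\theta$ is negative on only finitely many positive roots.

**Rule (R1).** Suppose $\theta$ is negative on exactly $N<\infty$ positive roots. If $N=0$, then $\Delta_\theta(b)=(b,1)$. Otherwise choose $i$ with $\theta_i<0$, and put $k=\varepsilon_i^*(b)$. Then
$$\Delta_\theta(b)=\big(\sigma_i^{-1}x,\ (f_i^*)^k\sigma_i^{-1}y\big),\quad\text{where }(x,y)=\Delta_{s_i\theta}\big(\sigma_i(e_i^*)^kb\big).$$
If $\theta$ is instead positive on finitely many positive roots, use the mirror rule.

The rule follows from (M3) and (M4). It terminates because $s_i\theta$ is negative on $N-1$ positive roots.

### 5.2. Crossing functionals

Assume $a_{12}a_{21}>4$. We use the description of the string cone in [NZ, Theorem 4.1]. In our notation it reads:

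**(NZ)** A finitely supported sequence $t$ of nonnegative integers is a string datum if and only if, for every $k$, the coefficient of $\alpha_1$ in $w_{k-1}\tau_k$ is nonnegative.

The condition for $k=2$ is $t_3+a_{12}t_2\le0$. The conditions for $k\ge3$ do not involve $t_1$ or $t_2$. The same statement holds with the indices $1$ and $2$ exchanged.

**Lemma 5.** *(a) Let $\varepsilon_j(u)=0$ and $c\ge0$. Then $\varepsilon_i(f_j^cu)=0$ if and only if $\varepsilon_i(u)+ca_{ij}\le0$ and $\varepsilon_i(\sigma_j^{-1}u)=0$.*

*(b) If $\theta$ is crossing and $\theta_i<0$, then $F_\theta\subset F_{s_js_i\theta}$.*

*Proof.* (a) Let $(t_3,t_4,\dots)$ be the string datum of $u$ for the word $i,j,i,\dots$. Then $\varepsilon_i(f_j^cu)=0$ exactly when $(0,c,t_3,t_4,\dots)$ is a string datum for that word. By (NZ), this means $\varepsilon_i(u)+ca_{ij}\le0$ together with a condition independent of $c$.

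To identify that condition, take $c$ large. Then $(e_j^*)^{\max}f_j^cu=\sigma_j^{-1}u$ by (C2). So $\varepsilon_i(f_j^cu)=\varepsilon_i(\sigma_j^{-1}u)$ by (C1).

(b) Put $p=-a_{ij}$ and $q=-a_{ji}$, and scale so that $(\theta_i,\theta_j)=(-1,r)$. The cone $V_+\cap\{\theta\le0\}$ is spanned by $\alpha_i$ and $\beta=r\alpha_i+\alpha_j\in C$. Each simple reflection reverses both signs of a crossing functional, so $(s_js_i\theta)(\alpha_i)<0$. Also $(s_js_i\theta)(\beta)=qr^2-pqr+p$, which is a positive multiple of $(\beta,\beta)\le0$. ∎

The next formula has the shape conjectured by Anderson and Mirković in finite type. There it holds in type $A$ but fails in general [K2].

**Proposition 6.** *In any MV system, let $\theta$ be crossing with $\theta_i<0$. Put $\eta=s_i\theta$, $a=\varepsilon_i(b)$ and $b_0=e_i^ab$. Then*
$$h_b(\theta)=\max\{h_{b_0}(\theta)+a\theta_i,\ h_{b_0}(\eta)\}.\tag{1}$$

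*Proof.* We have $\theta_i,\eta_j<0<\theta_j,\eta_i$ and $\eta_i=-\theta_i$. Crystal symbols without a subscript refer to $i$. Write $g(b)$ for the right side of (1).

**Step 0: a lower bound.** Suppose $\varepsilon^*(b)=0$. By (M4), $h_b(\theta)=h_{\sigma b}(\eta)$. Also $b_0=(e^*)^{\max}\sigma b$. So Lemma 4(a) and its mirror give
$$h_b(\theta)\ge g(b).\tag{2}$$
Lemma 4(b), its mirror and (M4) describe the two ways equality can occur.

- **(I)** If $h_b(\theta)=h_{b_0}(\theta)+a\theta_i$, then $\Delta_\theta(b)=(f^ax_0,y)$, where $(x_0,y)=\Delta_\theta(b_0)$.
- **(II)** If $h_b(\theta)=h_{b_0}(\eta)$, then $\Delta_\theta(b)=\big(\sigma^{-1}x',\ \sigma^{-1}(f^*)^{\varphi(b)}y'\big)$, where $(x',y')=\Delta_\eta(b_0)$.

We now induct on height. Assume (1) for all elements of height less than $n$, all crossing functionals and all MV systems. In particular we may use mirror statements.

**Step 1: two upper bounds.** For $b$ with $\varepsilon^*(b)=0$ and $\Delta_\theta(b)=(x,y)$, put
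$$d(b)=\max\{\varepsilon(x),\ \varepsilon(y)+\langle i,|x|\rangle\}=\varepsilon(x)+\max\{0,\ \varepsilon(y)-\varphi(x)\}.$$
We claim that if $b$ has height less than $n$, then
$$\varepsilon(b)\le d(b),\tag{3}$$
$$h_b(\eta)\le\max\{h_x(\eta),\ \eta(x)+\varepsilon(y)\eta_i\}.\tag{4}$$
We prove this by induction on the height of $b$.

Suppose first that $a>0$. By (M3), $h_b(\eta)=h_{b_0}(\eta)+a\eta_i$. By (1), either (I) or (II) holds.

In case (I), $x=f^ax_0$, which gives (3). Adding $a\eta_i$ to (4) for $b_0$ gives (4) for $b$.

In case (II), $\varphi(y)=\varepsilon^*(\sigma y)\ge\varphi(b)$. This says $a\le\varepsilon(y)+\langle i,|x|\rangle$, which gives (3). It also gives (4), since
$$h_b(\eta)=\theta(x)+a\eta_i=\eta(x)+(a-\langle i,|x|\rangle)\eta_i\le\eta(x)+\varepsilon(y)\eta_i.$$

Now suppose $a=0$, so that (3) is trivial. If $x=1$, then (2) gives $h_b(\eta)\le h_b(\theta)=0$, which proves (4).

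If $x\ne1$, then $\varepsilon(x)=0$ by Lemma 4(a), because $P(x)\subset P(b)$. So $c=\varepsilon_j(x)>0$. By (M3), $c=\varepsilon_j(b)$, and the elements $b_1=e_j^cb$, $x_1=e_j^cx$ satisfy $\Delta_\theta(b_1)=(x_1,y)$ and $\varepsilon^*(b_1)=0$. Apply (1) with $(\eta,j)$ in place of $(\theta,i)$:
$$h_b(\eta)=\max\{h_{b_1}(\eta)+c\eta_j,\ h_{b_1}(s_j\eta)\},$$
$$h_x(\eta)=\max\{h_{x_1}(\eta)+c\eta_j,\ h_{x_1}(s_j\eta)\}.$$
By (4) for $b_1$, the first term for $h_b(\eta)$ is at most the right side of (4) for $b$. By (M2) and Lemma 5(b), the second term is at most $h_{x_1}(s_j\eta)+h_y(s_j\eta)=h_{x_1}(s_j\eta)\le h_x(\eta)$. This proves (4).

**Step 2: if $b$ has height at most $n$, $\varepsilon^*(b)=0$ and $d(b)=0$, then $\varepsilon(b)=0$.**

This is clear if $x=1$. Otherwise $\varepsilon(x)=0$ forces $c=\varepsilon_j(x)>0$. Define $b_1,x_1$ as in Step 1. Lemma 5(a), applied to $x=f_j^cx_1$, gives
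$$\varepsilon(x_1)+ca_{ij}\le0,\qquad\varepsilon(\sigma_j^{-1}x_1)=0.$$
By (3) for $b_1$,
$$\varepsilon(b_1)+ca_{ij}\le\max\{\varepsilon(x_1)+ca_{ij},\ \varepsilon(y)+\langle i,|x|\rangle\}\le0.$$
By (M4), the first entry of $\Delta_{s_j\theta}(\sigma_j^{-1}b_1)$ is $\sigma_j^{-1}x_1$. Since $\theta$ is crossing, $(s_j\theta)_i>0$. So (M3) gives $\varepsilon(\sigma_j^{-1}b_1)=\varepsilon(\sigma_j^{-1}x_1)=0$. Lemma 5(a) now gives $\varepsilon(b)=0$.

**Step 3: counting.** Fix $\nu$ of height $n$, and let $E=\{b:|b|=\nu,\ \varepsilon^*(b)=0\}$. We construct an injection $\Psi:E\to E$ with
$$g(\Psi b)=h_b(\theta).\tag{5}$$
Since $E$ is finite, this gives $\sum_{b\in E}g(b)=\sum_{b\in E}h_b(\theta)$. Together with (2), it proves (1) on $E$.

Let $b\in E$, $\Delta_\theta(b)=(x,y)$ and $d=d(b)$. We will define an element $u$ of weight $\nu-d\alpha_i$ with $\varepsilon(u)=\varepsilon^*(u)=0$, and set $\Psi b=f^du$. Note that
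$$d\ge\varepsilon(y)+\langle i,|x|\rangle=\varphi(y)+\langle i,\nu\rangle\ge\langle i,\nu\rangle.$$
Hence $d\le-\langle i,|u|\rangle$, and $\Psi b\in E$ by (C2).

*Case O: $d=0$.* Take $u=b$, which is allowed by Step 2. Then (5) follows from (2).

*Case A: $d>0$ and $\varepsilon(y)\le\varphi(x)$.* Here $d=\varepsilon(x)$. By Lemma 4(a), $x_0=e^dx$ lies in $T_\theta$. Put $u=\Delta_\theta^{-1}(x_0,y)$. Then $\varepsilon^*(u)=0$ and $d(u)=0$, so $\varepsilon(u)=0$ by Step 2.

By (2) for $x$, we have $h_{x_0}(\eta)\le h_x(\theta)=\theta(x)$. Also
$$\eta(x_0)+\varepsilon(y)\eta_i=\theta(x)+(\varphi(x)-\varepsilon(y))\theta_i\le\theta(x).$$
Since $u$ has height less than $n$, inequality (4) applies to it and gives
$$h_u(\eta)\le\theta(x)=h_u(\theta)+d\theta_i.\tag{6}$$

*Case B: $\varepsilon(y)>\varphi(x)$.* Here $d=\varepsilon(x)+\varepsilon(y)-\varphi(x)>0$. By (M4), $\sigma x\in T_\eta$. By (2) for $y$, the element $y_0=e^{\max}y$ lies in $F_\eta$. Put $u=\Delta_\eta^{-1}(\sigma x,y_0)$. It has weight $\nu-d\alpha_i$, and $\varepsilon(u)=0$ by (M3).

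Since $\varepsilon^*(\sigma x)=\varphi(x)$, the mirrors of (3) and (4) for $u$ read
$$\varepsilon^*(u)\le\max\{\varepsilon^*(y_0),\ \varphi(x)+\langle i,|y_0|\rangle\},$$
$$h_u(\theta)\le\theta(\sigma x)+\max\{h_{y_0}(\theta),\ -\varphi(x)\theta_i\}.$$
We have $\varepsilon^*(y_0)=0$ and $\langle i,|y_0|\rangle=-\varepsilon(y)-\varphi(y)$. So the first inequality gives $\varepsilon^*(u)=0$. Since $\theta(\sigma x)+d\theta_i=\theta(x)+\varepsilon(y)\theta_i$, the second gives
$$h_u(\theta)+d\theta_i\le\theta(x)+\max\{h_{y_0}(\theta)+\varepsilon(y)\theta_i,\ (\varepsilon(y)-\varphi(x))\theta_i\}.$$
The second term in this maximum is negative. The first is also negative: by Lemma 4(a) it is the value of $\theta$ at a nonzero point of $P(y)$, and $y\in F_\theta$. Therefore
$$h_u(\theta)+d\theta_i<\theta(x)=h_u(\eta).\tag{7}$$

Each of (6) and (7) implies (5).

It remains to check injectivity. The element $\Psi b$ determines $d=\varepsilon(\Psi b)$ and $u$. If $d=0$, then $b=u$. If $d>0$, the incompatible inequalities (6) and (7) tell us whether Case A or Case B occurred. In Case A we recover $(x,y)$ from $\Delta_\theta(u)$ and $d$. In Case B we recover $x$ and $y_0$ from $\Delta_\eta(u)$, and then $y$ from $y_0$ and its weight. So $\Psi$ is injective by (M1).

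**Step 4: arbitrary $b$ of height $n$.** Write $b=f^a(f^*)^ku$ as in (C2), so that $b_0=(f^*)^ku$. Put $a'=\min(a,\ell-k)$. By (M3), $h_b(\theta)=h_{f^{a'}u}(\theta)$ and $h_{b_0}(\theta)=h_u(\theta)$. Apply the cases of (1) already proved to $f^{a'}u$, and their mirrors to $b_0$:
$$h_b(\theta)=\max\{h_u(\theta)+a'\theta_i,\ h_u(\eta)\},$$
$$h_{b_0}(\eta)=\max\{h_u(\theta)+(\ell-k)\theta_i,\ h_u(\eta)\}.$$
Since $a'\theta_i=\max\{a\theta_i,(\ell-k)\theta_i\}$, formula (1) follows. ∎

**Rule (R2).** Let $\theta$ be crossing and $b\ne1$. Choose $i$ with $\varepsilon_i(b)>0$.

- If $\theta_i>0$, obtain $\Delta_\theta(b)$ from $\Delta_\theta(e_ib)$ by (M3).
- If $\theta_i<0$ and $\varepsilon_i^*(b)>0$, obtain it from $\Delta_\theta(e_i^*b)$ by (M3).
- Otherwise use (I) or (II), according to which term attains the maximum in (1).

Each case refers only to elements of smaller height. So (R1) and (R2) determine every $\Delta_\theta$, and the MV system is unique in rank two. Only finitely many $\theta$ are needed for a given $b$, because the vertices of $P(b)$ are lattice points between $0$ and $|b|$. Rank one is trivial.

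## 6. Uniqueness in all ranks

In higher rank we propagate labels along the edges of the polytope.

**Lemma 7.** *In any MV system, let $b=x\cdot y$ and $\mu=|x|$. The neighbours of the vertex $\mu$ in $P(b)$ are its neighbours in*
$$H=\mathrm{conv}\big(P(x)\cup(\mu+P(y))\big).$$
*Each neighbour $\mu'$ is of one of two kinds.*

- *$\mu'=\mu+|z|$ for a label $y=z\cdot y'$. Its label in $P(b)$ is $(x\cdot z,\ y')$.*
- *$\mu'=|x'|$ for a label $x=x'\cdot z$. Its label in $P(b)$ is $(x',\ z\cdot y)$.*

*Here $x\cdot z$ and $z\cdot y$ denote the unique elements having these labels.*

*Proof.* Let $[\mu,\mu']$ be an edge of $P(b)$, and choose a functional $\xi$ that is maximal on $P(b)$ exactly along it. By (M2), $\mu'=p+q$ with $p\in P(x)$ and $q\in P(y)$.

Both $p$ and $\mu+q$ lie in $P(b)$, so $\xi(p)\le\xi(\mu)$ and $\xi(q)\le0$. Since $\xi(p+q)=\xi(\mu)$, both are equalities. Hence $p$ and $\mu+q$ lie on the edge.

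Thus $p-\mu\in-V_+$ and $q\in V_+$ are both nonnegative multiples of $\mu'-\mu$. One of them must vanish. So $\mu'\in\mu+P(y)$ or $\mu'\in P(x)$. In either case (M2) and Lemma 4(c) give the stated label.

Finally, $H$ lies in $P(b)$ and contains every edge of $P(b)$ through $\mu$. So the two polytopes have the same edges through $\mu$. ∎

**Rule (R3).** Suppose $|b|$ involves at least three simple roots, and that the labelled polytopes of all elements of smaller height are known.

1. Choose $i$ with $a=\varepsilon_i(b)>0$. Start at the vertex $a\alpha_i$, with label $(f_i^a1,\ e_i^ab)$.
2. Use Lemma 7 to find and label all its neighbours other than $0$ and $|b|$. Repeat from each new vertex.
3. When no new vertex appears, add $0$ and $|b|$, with labels $(1,b)$ and $(b,1)$.

**Proof of Theorem 1.** We show by induction on height that in any MV system the rules compute $P(b)$ and its labels. If $|b|$ involves at most two simple roots, this is §5 applied to the corresponding subdiagram.

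Otherwise apply (R3). The starting vertex and its label are correct by Lemma 4(a), and this vertex is neither $0$ nor $|b|$. At any vertex other than $0$ and $|b|$, both entries of the label have smaller height than $b$. So every polytope and every product used in step 2 is already known.

By Lemma 4(a) and induction, the linear span of $P(b)$ contains every simple root occurring in $|b|$. As $0\in P(b)$, this gives $\dim P(b)\ge3$. Balinski's theorem [Ba] says that the graph of a polytope of dimension $D$ stays connected when fewer than $D$ vertices are deleted. So the graph of $P(b)$ stays connected when $0$ and $|b|$ are deleted, and step 2 reaches every other vertex.

Hence there is at most one MV system. Section 3 constructs one for every KLR algebra, and §4 constructs one in symmetric type. This proves (a), (b) and (c). ∎

## 7. The closed formula and root multiplicities

**Proof of Theorem 2.** Both sides are continuous in $\theta$, and $C$ has nonempty interior. So we may assume that $\theta$ is generic, hence crossing. We induct on the length of the string datum, for both numberings of the simple roots at once. The case $b=1$ is trivial.

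Put $b'=e_1^{t_1}b$ and $b''=e_2^{t_2}b'$. Since $\theta_2>0$, Proposition 6 and (M3) give
$$h_b(\theta)=\max\{\theta(\tau_1)+h_{b''}(\theta),\ h_{b'}(s_1\theta)\}.$$
The string datum of $b''$ is $(t_3,t_4,\dots)$. By induction, the first term is the maximum of $\theta(\mu_K(t))$ over sparse sets containing $1$.

The string datum of $b'$ for the word $2,1,2,\dots$ is $(t_2,t_3,\dots)$, and $(s_1\theta)_2<0$. By induction, the second term is the maximum over sparse sets not containing $1$. ∎

**Proof of Corollary 3.** By definition, a simple module $L(b)$ of weight $\nu$ is semicuspidal for $\alpha_2\succ\alpha_1$ exactly when $h_b(\theta)=0$. By Theorems 1 and 2, this holds exactly when its string datum satisfies the stated inequalities.

Conversely, any sequence $t$ satisfying these inequalities is a string datum. Indeed, the functional $w_{k-1}^{-1}\theta$ is negative on $\alpha_{i_k}$ and vanishes on $w_{k-1}^{-1}\nu\in C$. So the inequality for $K=\{k\}$ puts $\tau_k$ in the cone spanned by these two vectors. Then $w_{k-1}\tau_k$ is a nonnegative combination of $\nu$ and the positive root $w_{k-1}\alpha_{i_k}$. Hence (NZ) holds.

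Finally, by [TW, Corollary 2.12], the number of semicuspidal simples of indivisible weight $\nu$ is $\dim\mathfrak g_\nu$. ∎

**Comparison with [T].** The sets $K=\{1,3,\dots,2r-1\}$ say that $t$ is a rational Dyck path. The sets $K=\{1,3,\dots,2r-3,\ 2r,2r+2,\dots,2s\}$ give the further necessary conditions of [T, Theorem 4.9].

For $a_{12}=a_{21}=-3$ and $\nu=15\alpha_1+16\alpha_2$, the best bound in [T] is $815215$, while the multiplicity is $815214$. The one extra sequence, found there by a separate argument, is $t=(10,3,5,13)$. Corollary 3 excludes it with $K=\{3\}$:
$$\mu_K(t)=s_1s_2(5\alpha_1+13\alpha_2)=\alpha_1+2\alpha_2,\qquad\theta(\mu_K(t))=-16+30>0.$$

## References

Statements in [TW] and [T] are numbered as in the arXiv versions.

- [Ba] M. Balinski, *On the graph structure of convex polyhedra in $n$-space*, Pacific J. Math. 11 (1961).
- [BDKT] P. Baumann, T. Dunlap, J. Kamnitzer, P. Tingley, *Rank 2 affine MV polytopes*, arXiv:1202.6416.
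- [BK] P. Baumann, J. Kamnitzer, *Preprojective algebras and MV polytopes*, arXiv:1009.2469.
- [BKT] P. Baumann, J. Kamnitzer, P. Tingley, *Affine Mirković–Vilonen polytopes*, Publ. Math. IHÉS 120 (2014), arXiv:1110.3661.
- [CT] P. Chan, P. Tingley, *Quiver varieties and root multiplicities in rank 3*, arXiv:2508.04804.
- [K1] J. Kamnitzer, *Mirković–Vilonen cycles and polytopes*, Ann. of Math. 171 (2010).
- [K2] J. Kamnitzer, *The crystal structure on the set of Mirković–Vilonen polytopes*, Adv. Math. 215 (2007).
- [K3] J. Kamnitzer, *Perfect bases in representation theory: three mountains and their springs*, Proc. ICM 2022, arXiv:2201.02289.
- [KLL] S.-J. Kang, K.-H. Lee, K. Lee, *A combinatorial approach to root multiplicities of rank 2 hyperbolic Kac–Moody algebras*, arXiv:1501.02026.
- [KS] M. Kashiwara, Y. Saito, *Geometric construction of crystal bases*, Duke Math. J. 89 (1997).
- [LV] A. Lauda, M. Vazirani, *Crystals from categorified quantum groups*, Adv. Math. 228 (2011).
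- [MT] D. Muthiah, P. Tingley, *Affine PBW bases and MV polytopes in rank 2*, arXiv:1209.2205.
- [NZ] T. Nakashima, A. Zelevinsky, *Polyhedral realizations of crystal bases for quantized Kac–Moody algebras*, Adv. Math. 131 (1997), arXiv:q-alg/9703045.
- [T] P. Tingley, *A quiver variety approach to root multiplicities*, arXiv:1910.04637.
- [TW] P. Tingley, B. Webster, *Mirković–Vilonen polytopes and Khovanov–Lauda–Rouquier algebras*, Compos. Math. 152 (2016), arXiv:1210.6921.
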